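\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\cu}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\acts}{\curvearrowright}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\HH}{\mathscr{H}}
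\newcommand{\KK}{\mathscr{K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Superrigidity for finite rank median spaces]{A short proof of superrigidity for actions on finite rank median spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an irreducible lattice in a product $G$ of locally compact groups. Fioravanti's superrigidity theorem says that an action of $\G$ on a complete, finite rank median space virtually extends to $G$, once it is restricted to a suitable median subalgebra of the Roller compactification. We deduce this from Dilworth's theorem and the existence of strong boundaries. The proof needs no cohomology, no strongly separated halfspaces and no reduction to minimal actions on irreducible spaces. It applies equally to uniform and nonuniform lattices.
\end{abstract}

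\maketitle

\tableofcontents

\section{Introduction.}

A metric space $X$ is \emph{median} if each triple $x,y,z\in X$ determines exactly one point $m(x,y,z)$ lying metrically between any two members of the triple. The basic examples are real trees and {\rm CAT}(0) cube complexes with their $\ell^1$ metric. The role of the dimension is played by the \emph{rank}, the largest number of pairwise transverse halfspaces.

When $X$ is complete and of finite rank, it sits inside a compact median algebra $\overline X$, its \emph{Roller compactification} \cite{Fio20}. The metric extends to $\overline X$, with the value $+\infty$ allowed, and the classes of points at finite mutual distance are called \emph{components}.

The main theorem of \cite{Fio19} is a superrigidity result for actions on such spaces by lattices in products. It extends work of Shalom on trees \cite{Sha00} and of Chatterji, Fern\'os and Iozzi on cube complexes \cite{CFI16}. The purpose of this paper is to prove it without any of the structure theory of actions on median spaces.

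\medskip
\noindent
1.1. {\bf The statement.}
A lattice in $G_1\x\dots\x G_{\ell}$ is \emph{irreducible} if its image under each projection $p_i$ is dense in $G_i$. All actions on metric spaces are by isometries.

\begin{thmintro}\label{A}
Let $G=G_1\x\dots\x G_{\ell}$ be a product of $\s$-compact, locally compact groups, with $\ell\geq 2$. Let an irreducible lattice $\G<G$ act on a complete median space $X$ of finite rank. Then we can find
\begin{itemize}
\item a finite index subgroup $\G_0\leq\G$ and an open, finite index subgroup $G_0\leq G$ containing it,
\item a $\G_0$-invariant component $Z\cu\overline X$ and a nonempty, closed, $\G_0$-invariant median subalgebra $Y\cu Z$,
\end{itemize}
such that $\G_0\acts Y$ is the restriction of a continuous action $G_0\acts Y$.
\end{thmintro}

\begin{rmk*}
\begin{enumerate}
\item Theorem~B in \cite{Fio19} is the case where the $G_i$ are compactly generated, $\G$ is uniform and the action is \emph{Roller nonelementary}, i.e.\ has no finite orbit in $\overline X$. Corollary~4.6 there allows square-integrable lattices. Nonelementarity is not needed for the statement; it ensures that all orbits in $Y$ are infinite.
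\item That integrability can be dispensed with was already shown in \cite{CFI16} for cube complexes and by Ma and Messaci \cite{MM25} for median spaces. Our contribution is the proof.
\end{enumerate}
\end{rmk*}

The sharper conclusion of Theorem~4.4 in \cite{Fio19} comes out of the same construction. We call $X$ \emph{irreducible} if it is not a nontrivial $\ell^1$ product. An action is \emph{Roller minimal} if $X$ is not a point and $\overline X$ has no nonempty, proper, closed, convex, invariant subset.

\begin{corintro}\label{B}
Suppose in addition that $X$ is irreducible and that $\G\acts X$ is Roller minimal and Roller nonelementary. Then we can take $\G_0=\G$, $G_0=G$ and $Z=X$, with $G\acts Y$ factoring through one of the $p_i$.
\end{corintro}

\medskip
\noindent
1.2. {\bf Earlier proofs.}
In \cite{Fio19}, an induction on the rank reduces the theorem to the setting of Corollary~\ref{B}. There, the Caprace--Sageev machinery \cite{CS11}, carried over to median spaces in \cite{Fio18}, provides skewering elements, strongly separated halfspaces and free subgroups. These are used to show that a reduced cohomology class does not vanish, so that Shalom's superrigidity theorem for cocycles \cite{Sha00} applies. They are then used again to return from the Hilbert space to $X$.

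The proof closest to ours is that of Ma and Messaci \cite{MM25}, who replace cohomology with the boundary theory of Bader and Furman \cite{BF14}. They too work in the setting of Corollary~\ref{B} and rely on strongly separated halfspaces. They construct a countable invariant family of halfspaces and a barycentre map, obtain a boundary map, and show that it takes values in the \emph{regular} boundary, where $X$ behaves like a tree. Chatterji and Messaci \cite{CM26} also pass through the regular boundary, in the context of strictly separated median spaces. All three papers contain further results that we do not address.

\medskip
\noindent
1.3. {\bf The argument.}
We work directly with the measure space of halfspaces. Finite rank enters through Dilworth's theorem: the halfspaces that contain one point of $\overline X$ and miss another form a union of boundedly many chains.

First, we pass to a finite index subgroup and orient some walls invariantly, so that the remaining ones admit no invariant set of finite positive measure and no finite orbit of \emph{ends} (Proposition~\ref{pruning}). Next, let $B=B_1\x\dots\x B_{\ell}$ be a strong boundary. The key step, Proposition~\ref{boundary map}, gives an equivariant map $\phi\colon B\ra\overline X$ such that, as far as the remaining walls can tell,
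\begin{center}
\emph{every equivariant function of $(a,b)\in B^2$ lies between $\phi(a)$ and $\phi(b)$.}
\end{center}
A single estimate proves both this property and the existence of $\phi$. Exchanging a coordinate of $a$ with that of $b$, we deduce that almost every halfspace sees at most one factor $B_i$. Letting each factor act on its own halfspaces then yields the extension. The earlier proofs show that the whole action sees a single factor, which is false for products of trees and forces the reduction to irreducible spaces. Our statement about individual halfspaces needs no such reduction.

Several ingredients are borrowed. Orienting some of the walls is the lifting decomposition of \cite{CFI16}. Our ends are a variant of Hagen's minimal unidirectional boundary sets \cite{Hag13,Fio18}. The truncated sets in the key step are in the spirit of the median cocycle of \cite{CFI16}, and the bound on their measure is analogous to Lemma~A.5 in \cite{Fio19}. Exchanging coordinates is the Weyl group method of Bader and Furman; it is used in \cite{MM25}, as are medians of triples of boundary points. The final extension by density is as in Proposition~4.3 of \cite{Sha00}. For other constructions of boundary maps in median geometry, see \cite{CFI16,Fer18,BT23}.

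\section{Preliminaries.}

\subsection{Halfspaces and ultrafilters.}\label{prelims}

Let $\KK$ be a family of nonempty, proper subsets of a nonempty set, closed under complementation $\hh\mapsto\hh^*$. Two members $\hh,\kk$ are \emph{transverse} if each of $\hh,\hh^*$ meets each of $\kk,\kk^*$. A \emph{chain} is a family totally ordered by inclusion. We write
\[\up\hh:=\{\kk\in\KK\mid\kk\supseteq\hh\},\qquad \dn\hh:=\{\kk\in\KK\mid\kk\cu\hh\},\qquad P^*:=\{\hh^*\mid\hh\in P\}.\]
A \emph{filter} is an upward closed, possibly empty subset $P\cu\KK$ with $P\cap P^*=\emptyset$; its members intersect pairwise. We set
\[\KK_P:=\KK\setminus(P\cup P^*)\]
and call $P$ an \emph{ultrafilter} if $\KK_P=\emptyset$. Each point $x$ gives an ultrafilter $\s_x:=\{\hh\in\KK\mid x\in\hh\}$. If $P$ is a filter of $\KK$ and $Q$ is a filter of $\KK_P$, then $P\cup Q$ is a filter of $\KK$, because $P^*$ is downward closed. Taking $Q=\s_x\cap\KK_P$, we see that every filter lies in an ultrafilter.

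Now let $X$ be a complete median space of finite rank $r$. Let $\HH$ be its family of \emph{halfspaces}, the nonempty convex sets with nonempty convex complement. We recall the description of $\overline X$ from Sections~3 and~4 of \cite{Fio20}, which builds on \cite{CDH10}. There is a measure $\wh\nu$ on $\HH$, invariant under isometries and under $*$, for which filters are measurable and $\wh\nu(\s_x\triangle\s_y)=d(x,y)$. The points of $\overline X$ are the ultrafilters of $\HH$ modulo null sets, with extended metric and median
\begin{equation}\label{d and m}
d(\xi,\eta)=\wh\nu(\xi\triangle\eta),\qquad m(\xi,\eta,\zeta)=(\xi\cap\eta)\cup(\eta\cap\zeta)\cup(\zeta\cap\xi).
\end{equation}
A \emph{median subalgebra} is a subset closed under $m$. The proof of Theorem~\ref{A} uses nothing else about median spaces.

\subsection{Halfspace systems.}

Let $\G$ be a countable group and $O$ a nonempty, countable $\G$-set. We give the power set $2^O$ its compact, metrisable product topology.

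\begin{defn}
A \emph{system} for $\G$ is a Borel set $\KK\cu 2^O\setminus\{\emptyset,O\}$ with a Borel measure $\nu$, both invariant under $\G$ and $*$, such that $\KK$ does not have $r+1$ pairwise transverse members and $\nu(\s_x\triangle\s_y)<+\infty$ for all $x,y\in O$.
\end{defn}

The countably many sets $\s_x\setminus\s_y$ cover $\KK$, so we can fix a finite measure $\nu_1$ with the same null sets as $\nu$. Let $\mc M$ be the algebra of Borel subsets of $\KK$ modulo null sets. Formulas~\eqref{d and m}, with $\nu$ in place of $\wh\nu$, define $d$ and $m$ on $\mc M$, and $m$ is $1$-Lipschitz for $d$ in each variable. Unless $d$ is mentioned, we topologise $\mc M$ by the separable metric $\nu_1(\xi\triangle\eta)$. This topology does not depend on $\nu_1$, so $\G$ acts by homeomorphisms.

When applying Fubini's theorem, we choose representatives for which $\{(\xi,\hh)\mid\hh\in\xi\}$ is a Borel subset of $\mc M\x\KK$. For instance, fix a dense sequence of Borel sets and represent $\xi$ by $\limsup E_n$, where $E_n$ is the first set in the sequence with $\nu_1(E_n\triangle\xi)<2^{-n}$.

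\begin{lem}\label{chains}
Let $\KK$ be a system.
\begin{enumerate}
\item Every chain has a countable subset that is cofinal in both directions.
\item $\KK$ is a countable disjoint union of Borel chains, and filters are Borel.
\item If $\s,\s'$ are ultrafilters, then $\s\setminus\s'$ is a union of $r$ Borel chains.
\item The classes of ultrafilters form a compact median subalgebra $\Om(\KK)$ of $\mc M$.
\end{enumerate}
\end{lem}
\begin{proof}
Enumerate $O=\{x_n\}$. The continuous function $\hh\mapsto\sum_{x_n\in\hh}2^{-n}$ is strictly increasing, so it embeds every chain into $\R$. This proves part~1. It also shows that upper segments of Borel chains are Borel.

Two members of $\s\setminus\s'$ intersect, and so do their complements; hence they are nested or transverse. Dilworth's theorem \cite{Dil50} states that a poset without $r+1$ pairwise incomparable elements is a union of $r$ chains. As the closure of a chain in $2^O$ is a chain, $\s\setminus\s'$ is covered by $r$ closed chains. Applying this to the sets $\s_x\setminus\s_y$, we obtain a partition $\KK=\bigsqcup_n\mc C_n$ into Borel chains. A filter meets each $\mc C_n$ in an upper segment, so it is Borel. Parts~2 and~3 follow.

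The median of three ultrafilters is an ultrafilter. Since upper segments of a chain are nested, we have
\[\nu_1(\s\triangle\s')=\sum_n\left|\nu_1(\s\cap\mc C_n)-\nu_1(\s'\cap\mc C_n)\right|.\]
By a diagonal argument, every sequence of ultrafilters has a Cauchy subsequence, hence one whose indicator functions converge almost everywhere. Any cluster point of the latter in the compact space $2^{\KK}$ is an ultrafilter representing the limit.
\end{proof}

\begin{lem}\label{trace}
Let $\G$ act on $X$ and let $O\cu X$ be an orbit. There exist a system $\KK$ on $O$ and a $\G$-equivariant map $j\colon\Om(\KK)\ra\overline X$ that preserves $d$ and $m$, with $j(\s_x)=x$ for all $x\in O$.
\end{lem}
\begin{proof}
Let $P_O\cu\HH$ be the filter of halfspaces containing $O$. The map $q\colon\HH_{P_O}\ra 2^O$ given by $q(\hh):=\hh\cap O$ is measurable, as each $\s_x$ is. Its image $\KK$ is Borel: $\HH\cup\{\emptyset,X\}$ is closed in $2^X$, so $\KK\cup\{\emptyset,O\}$ is compact. Halfspaces with transverse images are transverse, so $\KK$ is a system with the measure $\nu:=q_*\wh\nu$. Since $q$ preserves inclusions and complements, $j(\s):=P_O\cup q^{-1}(\s)$ is an ultrafilter whenever $\s$ is. The required properties follow from~\eqref{d and m}.
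\end{proof}

Similarly, if a subgroup $\G_0\leq\G$ preserves a filter $P\cu\KK$, then $\KK_P$ is a system for $\G_0$. The map $\s\mapsto P\cup\s$ embeds $\Om(\KK_P)$ into $\Om(\KK)$, preserving $d$, $m$ and the action of $\G_0$.

\subsection{Strong boundaries.}

By a \emph{$G$-space} we mean a standard probability space with a measurable action of $G$ that preserves the measure class. Equivariant maps on such spaces are measurable and defined almost everywhere.

\begin{thm}\label{strong boundary}
Let $\G$ be a lattice in a product $G_1\x\dots\x G_{\ell}$ of second countable, locally compact groups. There exist $G_i$-spaces $B_i$ whose product $B$ has the following properties.
\begin{enumerate}
\item[(B1)] If $\G$ acts by homeomorphisms on a nonempty, compact, metrisable space $\Om$, there is a $\G$-equivariant map $B\ra\Prob(\Om)$.
\item[(B2)] Every $\G$-equivariant map from $B\x B$ to a separable unitary representation of $\G$ is essentially constant.
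\end{enumerate}
\end{thm}

One takes for $B_i$ the Poisson boundary of a symmetric, spread out, generating measure on $G_i$. Its amenability is due to Zimmer \cite{Zim78} and its double ergodicity with coefficients to Kaimanovich \cite{Kai03}, following Burger and Monod \cite{BM02}. For the statement including products and lattices, see Theorem~2.7 and Remark~2.4 in \cite{BF14}.

\section{Ends and boundary maps.}

Throughout this section, $\KK$ is a system for a countable group $\G$ and $\Om:=\Om(\KK)$.

\subsection{Pruning.}

A \emph{ray} is a Borel chain $\mc C\cu\KK$ of infinite measure that is disjoint from $\s_y$ for some $y\in O$. Its \emph{end} is the filter $e(\mc C):=\bigcup_{\hh\in\mc C}\up\hh$. The group $\G$ permutes the ends.

\begin{lem}\label{ends}
Let $\s,\s'$ be ultrafilters.
\begin{enumerate}
\item An end $e$ is contained in $\s$ if and only if $\nu(e\setminus\s)=0$. In particular, $\Om_e:=\{\xi\in\Om\mid e\cu\xi\}$ is a well-defined closed set.
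\item At most $r$ ends are contained in $\s$.
\item If $\s\cap\s'$ contains no end, then $\nu\left((\s\cap\s')\setminus\s_x\right)<+\infty$ for all $x\in O$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mc C$ be a ray disjoint from $\s_y$ and let $P$ be a filter. If there exists $\hh\in\mc C\setminus P$, then $P\cap\mc C\cu\s_z\setminus\s_y$ for any $z\in\hh$. Therefore
\begin{equation}\label{absorb}
\nu(P\cap\mc C)=+\infty\quad\Longrightarrow\quad e(\mc C)\cu P.
\end{equation}
This gives part~1. Now write $\s\setminus\s_x=\mc C_1\cup\dots\cup\mc C_r$ as in Lemma~\ref{chains}. If $\mc C\cu\s$, then $\mc C\cap\mc C_i$ has infinite measure for some $i$, because $\mc C\cap\s_x\cu\s_x\setminus\s_y$. Thus $\mc C_i$ is a ray, and two applications of~\eqref{absorb} yield $e(\mc C)=e(\mc C_i)$. This is part~2. Finally, if $(\s\cap\s')\setminus\s_x$ has infinite measure, so does some $\s'\cap\mc C_i$, and then $e(\mc C_i)\cu\s\cap\s'$.
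\end{proof}

\begin{defn}
A system is \emph{pruned} if no end has a finite orbit and every invariant Borel set of finite measure is null.
\end{defn}

Considering level sets, we see that $L^2(\KK,\nu)$ then has no nonzero invariant vectors.

\begin{prop}\label{pruning}
There exist a finite index subgroup $\G_0\leq\G$ and a $\G_0$-invariant filter $P\cu\KK$ such that $\KK_P$ is a pruned system for $\G_0$.
\end{prop}
\begin{proof}
Choose distinct ends $e_1,\dots,e_k$ with finite orbits whose union $P_1$ is a filter, with $k\geq 0$ as large as possible; we have $k\leq r$ by Lemma~\ref{ends}. Let $\G_1$ be the intersection of their stabilisers.

Among the countable unions of $\G_1$-invariant Borel sets of finite measure, choose one, $F=\bigcup_nF_n$, that maximises $\nu_1$. We can assume that $F_n=F_n^*$. For small enough $c_n>0$, the measure $\kappa:=\sum_nc_n\nu|_{F_n}$ is finite. The function
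\[t(\hh):=\kappa(\dn\hh)-\kappa(\up\hh)\]
is $\G_1$-invariant, it satisfies $t(\hh^*)=-t(\hh)$, and
\begin{equation}\label{monotone}
t(\kk)-t(\hh)\geq\kappa(\up\hh\cap\dn\kk)\quad\text{whenever }\hh\subsetneq\kk.
\end{equation}
Hence $P_2:=\{\hh\in\KK_{P_1}\mid t(\hh)>0\}$ is a $\G_1$-invariant filter of $\KK_{P_1}$, and $t$ vanishes on $N:=\KK_{P_1\cup P_2}$.

By~\eqref{monotone} and part~1 of Lemma~\ref{chains}, every chain in $N$ with at least two elements is $\kappa$-null. As $N$ is a countable union of chains, $\kappa|_N$ is carried by the set $A:=\{\hh\in N\mid\kappa(\{\hh\})>0\}$. Moreover, no element of $A$ is comparable with another element of $N$. Since $A=A^*$, any two elements of $A$ are equal, complementary or transverse, so $\#A\leq 2r$. Let $\G_0\leq\G_1$ be the pointwise stabiliser of $A$. Picking one element from each complementary pair in $A$, we obtain a $\G_0$-invariant filter $P_3$ of $N$. Set $P:=P_1\cup P_2\cup P_3$, so that $\KK_P=N\setminus A$ is $\kappa$-null.

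If $E\cu\KK_P$ is $\G_0$-invariant and of finite measure, then $\G_1E$ has finite measure, so $\nu(E\setminus F)=0$ by the choice of $F$. Since $\kappa(E)=0$, we get $\nu(E)=0$.

If an end of $\KK_P$ had a finite $\G_0$-orbit, its upward closure in $\KK$ would be an end $e\not\cu P_1$ with a finite $\G$-orbit. It would miss the downward closed set $P_1^*$, so $P_1\cup e$ would be a filter. This contradicts the maximality of $k$.
\end{proof}

\subsection{The boundary map.}

Note that $\xi\cap\eta\cu\zeta$ holds for $\xi,\eta,\zeta\in\Om$ exactly when $m(\xi,\eta,\zeta)=\zeta$, that is, when $\zeta$ lies between $\xi$ and $\eta$.

\begin{prop}\label{boundary map}
Suppose that $\KK$ is pruned and that $B$ is a $\G$-space satisfying {\rm (B1)} and {\rm (B2)}. There exists an equivariant map $\phi\colon B\ra\Om$ such that:
\begin{enumerate}
\item $\nu\left((\phi(a)\cap\phi(b))\setminus\s_x\right)<+\infty$ for almost all $(a,b)$ and all $x\in O$;
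\item every equivariant map $\psi\colon B^2\ra\Om$ satisfies $\phi(a)\cap\phi(b)\cu\psi(a,b)$ for almost all $(a,b)$.
\end{enumerate}
\end{prop}
\begin{proof}
Property~(B1) provides an equivariant map $a\mapsto\mu_a\in\Prob(\Om)$. The average $\mu:=\int_B\mu_a\,da$ is quasi-invariant. We prove the two properties for the measures $\mu_a$ and then deduce that these are Dirac masses.

By part~2 of Lemma~\ref{ends}, we have $\sum_e\mu(\Om_e)\leq r$, and likewise for each $\mu_a$. Thus the $\G$-invariant set $\mc E$ of ends with $\mu(\Om_e)>0$ is countable, and $a\mapsto(\mu_a(\Om_e))_{e\in\mc E}$ is an equivariant map $B\ra\ell^2(\mc E)$. By~(B2), it is constant, so $(\mu(\Om_e))_{e\in\mc E}$ is an invariant vector. Since all orbits of ends are infinite, $\mc E$ is empty. Each $\xi\in\Om$ contains only finitely many ends, so $\mu$-almost no $\eta$ shares one with it. By part~3 of Lemma~\ref{ends}, for $\mu\otimes\mu$-almost all $(\xi,\eta)$,
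\begin{equation}\label{finite overlap}
\nu\left((\xi\cap\eta)\setminus\s_x\right)<+\infty\quad\text{for all }x\in O.
\end{equation}

Now let $(a,b)\mapsto\psi_{a,b}\in\Prob(\Om)$ be any equivariant map. Pick $(a,b)\in B^2$ at random, and then $(\xi,\eta,\zeta)$ with law $\mu_a\otimes\mu_b\otimes\psi_{a,b}$. We claim that
\begin{equation}\label{between}
D:=(\xi\cap\eta)\setminus\zeta\quad\text{is almost surely null.}
\end{equation}
For $R\in\N$, consider
\[D_R:=\{\hh\in D\mid\nu(D\cap\dn\hh)\leq R\}.\]
If $\hh\in D$ and $x\in\hh^*$, we have $D\cap\dn\hh\cu(\xi\cap\eta)\setminus\s_x$. So $D=\bigcup_RD_R$ almost surely, by~\eqref{finite overlap}. A nonempty chain in $D_R$ has a cofinal sequence $\hh_1\cu\hh_2\cu\dots$ and lies in the increasing union of the sets $D\cap\dn\hh_n$, which has measure at most $R$. Since $D_R\cu\xi\setminus\zeta$ is a union of $r$ chains, we obtain
\[\nu(D_R)\leq rR.\]
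Therefore, the function
\[\hh\longmapsto(\mu_a\otimes\mu_b\otimes\psi_{a,b})\left(\{(\xi,\eta,\zeta)\mid\hh\in D_R\}\right)\]
takes values in $[0,1]$ and has integral at most $rR$. It is an element of $L^2(\KK,\nu)$ depending measurably and equivariantly on $(a,b)$. By~(B2), it is almost surely equal to an invariant vector, which vanishes because $\KK$ is pruned. Hence each $D_R$ is almost surely null, proving~\eqref{between}.

Apply~\eqref{between} with $\psi_{a,b}=\mu_a$. The roles of $\xi$ and $\zeta$ are then symmetric, so $\xi\cap\eta=\zeta\cap\eta$ almost surely. The $*$-invariant set $\xi\triangle\zeta$ thus misses both $\eta$ and $\eta^*$, up to null sets, and $\xi=\zeta$. It follows that almost every $\mu_a$ is the Dirac mass at a point $\phi(a)$. Part~1 is now~\eqref{finite overlap}, and part~2 is~\eqref{between} for the Dirac masses at the points $\psi(a,b)$.
\end{proof}

\section{Superrigidity.}

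\subsection{Extending the action.}\label{extension}

In the next two results, $\G$ is any lattice in a product $G=G_1\x\dots\x G_{\ell}$ of second countable, locally compact groups and $\KK$ is a pruned system for $\G$. We take $B=B_1\x\dots\x B_{\ell}$ from Theorem~\ref{strong boundary} and $\phi\colon B\ra\Om=\Om(\KK)$ from Proposition~\ref{boundary map}.

\begin{lem}\label{splitting}
There is a partition $\KK=\KK_0\sqcup\KK_1\sqcup\dots\sqcup\KK_{\ell}$ into Borel sets invariant under $\G$ and $*$ such that, on a conull subset of $B$, the class $\phi(a)\cap\KK_0$ is constant and $\phi(a)\cap\KK_i$ depends only on $a_i$ for $i\geq 1$.
\end{lem}
\begin{proof}
Fix $i$ and let $(a',b')$ be obtained from $(a,b)\in B^2$ by exchanging $a_i$ and $b_i$. This is a measure preserving involution that commutes with $\G$. By part~2 of Proposition~\ref{boundary map}, the set $\phi(a)\cap\phi(b)$ is almost surely contained in $\phi(a')$ and in $\phi(b')$. By symmetry,
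\[\phi(a)\cap\phi(b)=\phi(a')\cap\phi(b').\]
Applying $*$ and taking complements in $\KK$, we get $\phi(a)\cup\phi(b)=\phi(a')\cup\phi(b')$ as well. Let $f_{\hh}$ be the indicator function of $\{a\in B\mid\hh\in\phi(a)\}$. By Fubini's theorem, for almost every $\hh$ we have
\[f_{\hh}(a)+f_{\hh}(b)=f_{\hh}(a')+f_{\hh}(b')\quad\text{almost everywhere.}\]
Integrating over $b$ expresses $f_{\hh}(a)$ as a function of $a_i$ plus a function of the other coordinates. If neither summand were essentially constant, the essential range of $f_{\hh}$ would have at least three points. So $f_{\hh}$ depends either only on $a_i$, or not at all on $a_i$.

As this holds for each $i$, almost every $f_{\hh}$ is constant or a nonconstant function of a single coordinate. Let $\KK_i$ be the Borel set of those $\hh$ for which $f_{\hh}$ is essentially a nonconstant function of $a_i$. It is invariant under $\G$ and $*$ up to null sets. Since $\G$ is countable, we can remove a null set to make it invariant. Let $\KK_0$ be the complement of $\KK_1\cup\dots\cup\KK_{\ell}$.
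\end{proof}

\begin{prop}\label{SR}
Let $x\in O$. There is a nonempty, $d$-complete, $\G$-invariant median subalgebra $Y\cu\Om$, whose points are at finite distance from $\s_x$, on which the action of $\G$ extends to a continuous action of $G_0:=\overline{p_1(\G)}\x\dots\x\overline{p_{\ell}(\G)}$.
\end{prop}
\begin{proof}
Set $\Lambda:=\G^{\ell}$. Let $\lambda=(\gamma_1,\dots,\gamma_{\ell})\in\Lambda$ act on $\KK$ as $\gamma_i$ on $\KK_i$ and as the identity on $\KK_0$. This preserves $\nu$, so $\Lambda$ acts on $\mc M$ preserving $d$ and $m$. The homomorphism $p\colon\Lambda\ra G_0$ given by $p(\lambda):=(p_1(\gamma_1),\dots,p_{\ell}(\gamma_{\ell}))$ has dense image. Checking on each piece of the partition in Lemma~\ref{splitting}, we find that $\phi(p(\lambda)a)=\lambda\phi(a)$ almost everywhere. The map
\[\tau\colon B^3\ra\Om,\qquad\tau(a,b,c):=m(\phi(a),\phi(b),\phi(c))\]
is $\Lambda$-equivariant in the same sense.

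The set $W:=\{\xi\in\Om\mid d(\xi,\s_x)<+\infty\}$ is a median subalgebra. As $\Om$ is closed in $\mc M$, the space $(W,d)$ is isometric to a closed subset of $L^1(\KK,\nu)$, so it is complete and separable. Its balls are Borel in $\Om$. Since $d(\xi,\s_x)=2\nu(\xi\setminus\s_x)$ for $\xi\in\Om$, part~1 of Proposition~\ref{boundary map} shows that $\tau$ takes almost all its values in $W$.

Let $S$ be the essential range of $\tau$ with respect to $d$. This is the set of $y\in\mc M$ such that
\[U(y,\eps):=\{u\in B^3\mid d(\tau(u),y)<\eps\}\]
has positive measure for every $\eps>0$. It is $\Lambda$-invariant, it is contained in $W$, and it is nonempty because $W$ is separable. Let $Y\cu W$ be the $d$-closure of the median subalgebra generated by $S$. Then $Y$ is a complete, $\Lambda$-invariant median subalgebra. All its points meet $\KK_0$ in the same $\G$-invariant class $\phi(a)\cap\KK_0$. Hence the diagonal copy of $\G$ in $\Lambda$ acts on $Y$ by the original action.

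We claim that every $y\in Y$ satisfies
\begin{equation}\label{continuity}
d(\lambda y,y)\ra 0\quad\text{as}\quad p(\lambda)\ra 1.
\end{equation}
Since $\Lambda$ acts by isometries and $m$ is Lipschitz, the points with this property form a $d$-closed median subalgebra. So we can assume that $y\in S$. Set $U:=U(y,\eps)$. The Koopman representation of $G$ on $L^2(B^3)$ is continuous, so $gU\cap U$ has positive measure for all $g$ near $1$. When $g=p(\lambda)$, this implies that the $\eps$-balls around $\lambda y$ and $y$ meet, proving~\eqref{continuity}.

Given $g\in G_0$ and $y\in Y$, choose $\lambda_n\in\Lambda$ with $p(\lambda_n)\ra g$. By~\eqref{continuity} applied to the elements $\lambda_k^{-1}\lambda_n$, the sequence $(\lambda_ny)$ is Cauchy. Its limit $gy$ does not depend on the choice of the $\lambda_n$, as two choices can be interleaved. This defines an isometric action of $G_0$ extending that of $\G$, and it is continuous by~\eqref{continuity}.
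\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By the Kakutani--Kodaira theorem (Theorem~2.B.6 in \cite{CH16}), every neighbourhood of the identity in $G_i$ contains a compact normal subgroup $K_i$ with $G_i/K_i$ second countable. Choose these so that $\G$ meets $\prod K_i$ trivially. Then $\G$ embeds as an irreducible lattice in $\prod G_i/K_i$, and the conclusion pulls back to $G$. We can thus assume that $G$ is second countable; in particular, $\G$ is countable.

Let $\KK$ be the system of Lemma~\ref{trace}, and take $\G_0$ and $P$ from Proposition~\ref{pruning}. Apply Proposition~\ref{SR} to the lattice $\G_0$ and the system $\KK_P$. Each $\overline{p_i(\G_0)}$ is closed and of finite index in $G_i$, by irreducibility of $\G$, so $G_0$ is open and of finite index in $G$. The embeddings $\Om(\KK_P)\ra\Om(\KK)\ra\overline X$ identify $Y$ with a $\G_0$-invariant median subalgebra of $\overline X$ on which $d$ is finite. It lies in a single component $Z$, which is therefore $\G_0$-invariant, and it is closed in $Z$ because it is complete.
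\end{proof}

\subsection{Minimal actions on irreducible spaces.}

For Corollary~\ref{B}, we recall three more features of the construction of $\overline X$ in \cite{Fio20}. A subset of $\HH$ is null if it meets each $\s_y\setminus\s_x$ in a null set; the topology of $\overline X$ is that of convergence in measure on these sets; and $X$ is a whole component. Observation~(b) below is the usual product criterion, compare \cite{CS11,Fio18}.

\begin{proof}[Proof of Corollary~\ref{B}]
As before, we can assume that $G$ is second countable. We start with three observations.

\smallskip
(a) \emph{Every $\G$-invariant filter $P\cu\HH$ is null.} The set of $\xi\in\overline X$ with $\wh\nu(P\setminus\xi)=0$ is nonempty, closed, convex and invariant. By minimality it contains $X$, so $P$ meets each $\s_y\setminus\s_x$ in a null set.

\smallskip
(b) \emph{Let $\mc A_1,\mc A_2\cu\HH$ be measurable, $*$-invariant sets with conull union. If each member of $\mc A_1$ is transverse to each member of $\mc A_2$, one of the two sets is null.} For $x,y\in X$, the members of $(\s_x\cap\mc A_1)\cup(\s_y\cap\mc A_2)$ intersect pairwise, so they lie in an ultrafilter. This is at finite distance from $x$ and hence represents a point of $X$. Thus $X$ is the $\ell^1$ product of its images under the two maps $x\mapsto\s_x\cap\mc A_i$. One image is a single point, and the corresponding $\mc A_i$ is null.

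\smallskip
(c) \emph{Every filter $P\cu\HH$ with a finite $\G$-orbit is null.} Let $P=P_1,\dots,P_n$ be its translates. Define filters $Q_1:=P_1$ and $Q_{k+1}:=Q_k\cup(P_{k+1}\cap\HH_{Q_k})$. Then $Q:=Q_n$ contains $P$ and has a finite orbit, while $\HH_Q=\bigcap_k\HH_{P_k}$ is $\G$-invariant. The set $\HH_Q$ is not null, or $Q$ would determine a point of $\overline X$ with a finite orbit. The filter $N:=\bigcap_{\gamma}\gamma Q$ is null by~(a). If $\hh\notin\HH_Q\cup N\cup N^*$, each of $\hh$ and $\hh^*$ lies in some translate of $Q$. Neither is then contained in a member of $\HH_Q$, so $\hh$ is transverse to all of $\HH_Q$. By~(b), such halfspaces form a null set, and so $Q$ is null.

\smallskip
Take $\KK$, $q$ and $j$ as in the proof of Lemma~\ref{trace}. Applying~(c) to $P_O\cup q^{-1}(P)$, we see that every filter $P\cu\KK$ with a finite orbit is null. Hence no end has a finite orbit, and the filter of Proposition~\ref{pruning} is null. It follows that $\KK$ is already pruned. Proposition~\ref{SR} applies to $\G$ itself, with $G_0=G$ and $j(Y)\cu X$.

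Finally, pick $y\in Y$ and set $\HH_i:=q^{-1}(\KK_i)$ for $i\geq 1$. The set $j(\Lambda y)\cu X$ is countable and $\G$-invariant. Let us discard a suitable $*$-invariant null set of halfspaces. Then the condition $j(\lambda y)\in\hh$ depends only on the $i$-th entry of $\lambda$ if $\hh\in\HH_i$, and does not depend on $\lambda$ if $\hh$ lies in no $\HH_i$. By~(a), we can also assume that every remaining halfspace separates two points of $j(\Lambda y)$. So the $\HH_i$ have conull union. Choosing the entries of $\lambda$ independently, we see that members of distinct $\HH_i$ are transverse. By~(b), all but one of the $\HH_i$ are null. Thus $\Lambda$ acts on $Y$ through a single factor, and so does $G$.
\end{proof}

\begin{thebibliography}{CDH10}

\bibitem[BF14]{BF14}
U.~Bader and A.~Furman.
\newblock Boundaries, rigidity of representations, and Lyapunov exponents.
\newblock In \emph{Proceedings of the ICM, Seoul 2014}, Vol.~III, pages 71--96. arXiv:1404.5107.

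\bibitem[BM02]{BM02}
M.~Burger and N.~Monod.
\newblock Continuous bounded cohomology and applications to rigidity theory.
\newblock \emph{Geom. Funct. Anal.}, 12:219--280, 2002.

\bibitem[BT23]{BT23}
U.~Bader and A.~Taller.
\newblock Compact median algebras are $\mu$-boundaries in a unique way.
\newblock arXiv:2310.02024, 2023.

\bibitem[CDH10]{CDH10}
I.~Chatterji, C.~Dru\c{t}u, and F.~Haglund.
\newblock Kazhdan and Haagerup properties from the median viewpoint.
\newblock \emph{Adv. Math.}, 225:882--921, 2010.

\bibitem[CFI16]{CFI16}
I.~Chatterji, T.~Fern\'os, and A.~Iozzi.
\newblock The median class and superrigidity of actions on CAT(0) cube complexes.
\newblock \emph{J. Topol.}, 9:349--400, 2016.

\bibitem[CH16]{CH16}
Y.~Cornulier and P.~de~la Harpe.
\newblock \emph{Metric geometry of locally compact groups}.
\newblock EMS Tracts in Mathematics 25, 2016.

\bibitem[CM26]{CM26}
I.~Chatterji and L.~Messaci.
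\newblock Median spaces with the strict separation property and superrigidity of actions.
\newblock arXiv:2610.27866, 2026.

\bibitem[CS11]{CS11}
P.-E.~Caprace and M.~Sageev.
\newblock Rank rigidity for CAT(0) cube complexes.
\newblock \emph{Geom. Funct. Anal.}, 21:851--891, 2011.

\bibitem[Dil50]{Dil50}
R.~P.~Dilworth.
\newblock A decomposition theorem for partially ordered sets.
\newblock \emph{Ann. of Math.~(2)}, 51:161--166, 1950.

\bibitem[Fer18]{Fer18}
T.~Fern\'os.
\newblock The Furstenberg--Poisson boundary and CAT(0) cube complexes.
\newblock \emph{Ergodic Theory Dynam. Systems}, 38:2180--2223, 2018.

\bibitem[Fio18]{Fio18}
E.~Fioravanti.
\newblock The Tits alternative for finite rank median spaces.
\newblock \emph{Enseign. Math.}, 64:89--126, 2018.

\bibitem[Fio19]{Fio19}
E.~Fioravanti.
\newblock Superrigidity of actions on finite rank median spaces.
\newblock \emph{Adv. Math.}, 352:1206--1252, 2019. Numbering as in arXiv:1711.07737.

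\bibitem[Fio20]{Fio20}
E.~Fioravanti.
\newblock Roller boundaries for median spaces and algebras.
\newblock \emph{Algebr. Geom. Topol.}, 20:1325--1370, 2020.

\bibitem[Hag13]{Hag13}
M.~F.~Hagen.
\newblock The simplicial boundary of a CAT(0) cube complex.
\newblock \emph{Algebr. Geom. Topol.}, 13:1299--1367, 2013.

\bibitem[Kai03]{Kai03}
V.~A.~Kaimanovich.
\newblock Double ergodicity of the Poisson boundary and applications to bounded cohomology.
\newblock \emph{Geom. Funct. Anal.}, 13:852--861, 2003.

\bibitem[MM25]{MM25}
B.~Ma and L.~Messaci.
\newblock Cocycle superrigidity for median spaces of finite rank.
\newblock arXiv:2506.19043, 2025.

\bibitem[Sha00]{Sha00}
Y.~Shalom.
\newblock Rigidity of commensurators and irreducible lattices.
\newblock \emph{Invent. Math.}, 141:1--54, 2000.

\bibitem[Zim78]{Zim78}
R.~J.~Zimmer.
\newblock Amenable ergodic group actions and an application to Poisson boundaries of random walks.
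\newblock \emph{J. Funct. Anal.}, 27:350--372, 1978.

\end{thebibliography}

\end{document}
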